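\documentclass{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\su#1{{\rm SU}(#1)}
\def\sp#1{{\rm Sp}(#1)}
\def\tr{{\rm tr}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Rational Curves and Elliptic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the totally degenerate Seiberg-Witten curves of the elliptic models with two negatively-charged orientifold six planes. The number of NS5 branes, the ranks, and the positions of the D6 branes are arbitrary, and all masses are turned on. We obtain a closed formula for the number of rational curves, and show that each curve counts once. We also classify the vacua of the $\N=1$ deformation of the gauge theory, and show that the same formula gives the number of massive vacua.
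\end{abstract}

\maketitle

\section{Introduction}

The Coulomb branch of an $\N=2$ gauge theory is described by a family of algebraic curves \cite{SW}. For theories built from type IIA branes, these curves are wrapped by an M5 brane in a complex surface $Q$ \cite{W}. Once the family has been written down, its strong-coupling content lies in its singular members. In particular, when masses for the adjoint fields break the supersymmetry to $\N=1$, the massive vacua should come from curves that have degenerated as far as possible. Donagi and Witten \cite{DW} tested their solution of the simplest elliptic model by comparing such curves with a semiclassical count of vacua. Necklace quivers were treated in ref.~\cite{DHK}.

Elliptic models with two O$6^-$ planes were studied in refs.~\cite{U,GK,ELNS}. Ksir and Naculich \cite{KN} wrote the background as an elliptic fibration and found the curves of three theories inside it, with vanishing global and fundamental masses. Argyres, Maimon and Pelland \cite{AMP} included the masses and any number of NS5 branes. These curves have since been related to Hitchin systems \cite{G,NX}, the Inozemtsev system \cite{ACL}, and limit shapes of instantons \cite{CCZ}. On the field theory side, classical $\N=1$ vacua of two of the theories were found in ref.~\cite{NSW}. To our knowledge, the totally degenerate curves have not been counted, or compared with the vacua, for general rank.

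In this paper, we do both for the whole class of models. The result is the following.

\smallskip
\noindent{\it For generic masses and couplings, the Coulomb branch contains finitely many rational curves, and all their branches are smooth. Their number equals the number of massive vacua of the $\N=1$ theory. Both numbers are given by eq.~(\ref{main}), which involves only theta functions and a sum over trees on the set of NS5 branes.}
\smallskip

Sections 2 and 3 describe the surface and the curves. They contain the three theories of ref.~\cite{KN} as special cases, but the description is essentially known; the new results begin after them. In section 4, we solve the F-term equations and count the vacua. In section 5, we count the rational curves by an independent argument. In section 6, we work out the three theories, and check the formula against known numbers in low rank.

The reduction of a curve count to an Euler characteristic is due to Yau and Zaslow \cite{YZ} and Beauville \cite{B}. It was applied to spectral curves in toric surfaces in ref.~\cite{GHZ}. We evaluate the Euler characteristic starting from a theorem of Hausel, Letellier and Rodriguez-Villegas \cite{HLR}. Vertex operators were applied to their formula in genus one in ref.~\cite{CR}, and the theta functions that we meet resemble those of the E-string \cite{KKLPV}.

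The count of curves is a mathematical statement. The count of vacua uses one physical input, the number of vacua of pure $\N=1$ Yang-Mills theory. We expect that the singularities of the rational curves are ordinary nodes, but we do not prove that their branches cross transversally. We also do not treat O$6^+$ planes.

\section{The surface}

Put the O$6^-$ planes at $(v,x_6)=(0,0)$ and $(m,\pi L)$, and add four D6 branes together with their mirror images. When all masses vanish, the background is the fibration of ref.~\cite{KN},
\begin{equation}\label{massless}
\eta^2=u\,\Delta(x),\qquad \Delta(x)=\prod_{j=1}^4(x-e_j).
\end{equation}
The points $e_1,e_2$ belong to the first plane and $e_3,e_4$ to the second. The Seiberg-Witten form is $\lambda=y\,dx$, with $y=\eta/\Delta$.

With masses, it is simpler to project to the $x$-line and use a standard construction \cite{Ok,DDP}. Choose finitely many points $x_*\ne\infty$ of $\PP^1$, and at each of them a finite set of distinct numbers $\alpha$. Take the cotangent bundle of the complement of these points. For each pair $(x_*,\alpha)$, attach a line $E_\alpha=\{x'=0\}$ by means of the chart
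\begin{equation}\label{chart}
x'=x-x_*,\qquad y'=y-\frac{\alpha}{x-x_*}.
\end{equation}
Over a neighborhood of $x_*$, the result is the smooth affine surface
\begin{equation}\label{local}
(x-x_*)\,Z=\prod_\alpha(Y-\alpha),\qquad Y=(x-x_*)\,y .
\end{equation}
The form $d\lambda=dy'\wedge dx'$ has no zeros or poles. On a curve that crosses $E_\alpha$ transversally, $\lambda$ has residue $\alpha$.

The background $Q$ is obtained by choosing two numbers $\alpha_j^\pm$ at each $e_j$. Three of the eight numbers can be removed by adding to $\lambda$ a one-form on the $x$-line. The other five are masses, and the global mass is proportional to
$$M=\sum_j(\alpha_j^++\alpha_j^-).$$

We will need to know what becomes of $u$. Fix an index $l$, and define polynomials $\beta_2$ and $\beta_3$, of degrees at most two and three, by
$$\beta_2(e_j)=(\alpha_j^++\alpha_j^--M\delta_{jl})\,\Delta'(e_j),\qquad \beta_3(e_j)=\alpha_j^+\alpha_j^-\,\Delta'(e_j)^2 .$$
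The first exists because $\sum_j\beta_2(e_j)/\Delta'(e_j)=0$. Set
\begin{equation}\label{u}
u=\frac{\eta^2-\beta_2(x)\,\eta+\beta_3(x)}{\Delta(x)} .
\end{equation}
This is regular at $x=\infty$, where the fiber coordinate is $\eta/x^2$. On the two lines over $e_j$ we have $\eta=\alpha_j^\pm\Delta'(e_j)$, so the numerator equals $M\delta_{jl}\Delta'(e_l)\,\eta$ there. Thus $u$ is regular on $Q$ away from $x=e_l$, and
\begin{equation}\label{upole}
u-M\Delta'(e_l)\,y\quad\mbox{is regular along the lines over $e_l$.}
\end{equation}
For $M=0$, eq.~(\ref{u}) is an elliptic fibration, the deformation of (\ref{massless}) found in ref.~\cite{AMP}.

\section{The curves}

Between the planes we put $r$ NS5 branes, labelled $a=1,\dots,r$ in order of increasing $x_6$. One more NS5 brane may be stuck on each plane. We label these by $a=0$ and $a=r+1$, and let $s,s'\in\{0,1\}$ record whether they are present. The total number is $\nu=r+s+s'$, and we assume $\nu\ge1$.

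The interval $i=0,\dots,r$ carries $N_i\ge1$ D4 branes. Its gauge group is $\su{N_i}$, unless it reaches a plane with no stuck brane; in that case $N_i$ is even and the group is $\sp{N_i}$. Each brane $1\le a\le r$ gives a bifundamental hypermultiplet, and each stuck brane gives an antisymmetric one. The D6 brane $f=1,\dots,4$ lies in an interval $i_f$, where it gives a fundamental. The beta functions vanish when
\begin{equation}\label{balance}
N_a-N_{a-1}=\#\{f:\ i_f\ge a\}-2,\qquad a=1,\dots,r,
\end{equation}
which we assume from now on. Define
\begin{equation}\label{nd}
\begin{gathered}
n=N_0+i_1+i_2=N_r+2r-i_3-i_4,\\
(d_1,d_2,d_3,d_4)=(i_1-i_2,\ \ i_1+i_2+s,\ \ i_3-i_4,\ \ i_3+i_4-2r-s').
\end{gathered}
\end{equation}
Let $s_j\in\{0,1\}$ be the parity of $n-d_j$. Then $s_1+s_2=s$ and $s_3+s_4=s'$, and the numbers $n_j^\pm=\frac12(n-s_j\pm d_j)$ are nonnegative integers.

The curve $\Sigma$ is an $n$-sheeted cover of the $x$-line, on which $\lambda$ has the following residues.
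\begin{itemize}
\item Over $e_j$, the residue is $\alpha_j^\pm$ on $n_j^\pm$ sheets. If $s_j=1$, it takes a third value on the remaining sheet, which is a stuck NS5 brane.
\item Over each of $r$ further points $x_a$, the residue is zero on $n-1$ sheets. It is nonzero on the remaining sheet, which is the NS5 brane $a$.
\end{itemize}
Let $S$ be the surface built from all these residues as in section 2. It is $Q$ with one extra line for each NS5 brane. Write $n_\alpha$ for the number of sheets with residue $\alpha$ over a given point. The Coulomb branch is the family of compact curves in $S$ with $\Sigma\cdot E_\alpha=n_\alpha$. Their equations are
\begin{equation}\label{curve}
\eta^n+\frac{1}{\prod_a(x-x_a)}\sum_{k=1}^n f_k(x)\,\eta^{n-k}=0,\qquad \deg f_k\le 2k+r ,
\end{equation}
subject to linear conditions: the NS5 residues are prescribed, and the left hand side vanishes to order $n_j^\pm$ at $(x,\eta)=(e_j,\alpha_j^\pm\Delta'(e_j))$.

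With two D6 branes in each end interval, this is the Hitchin form \cite{NX} of the curves of ref.~\cite{AMP}. For other positions we take (\ref{nd}) as the definition of the family; the results below confirm the choice. When $N_0$ changes parity, the stuck brane jumps between $e_1$ and $e_2$. This is the effect noted in ref.~\cite{U} and at the end of ref.~\cite{KN}.

The residue theorem gives $\sum n_\alpha\alpha=0$, which fixes one of the NS5 residues. We take the other residues, and the points $e_j$ and $x_a$, to be generic. A proper component of $\Sigma$ would obey its own residue theorem, with smaller multiplicities. These cannot be proportional to the $n_\alpha$, since some $n_\alpha$ equals 1. Hence every curve in the family is reduced and irreducible.

Adjunction gives the arithmetic genus $g$:
$$2g=2+(r+2)n^2-\sum n_\alpha^2=2+2r(n-1)+(s+s')\left(n-\tfrac32\right)-\tfrac12\sum_j d_j^2 .$$
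The solution of (\ref{balance}) is $N_i=n-\sum_{f\le2}(i_f-i)_+-\sum_{f\ge3}(i-i_f)_+$. Summing over $i$ shows that $g$ is the rank of the gauge group, as it should be.

\section{The vacua}

We add the superpotential $\frac12\sum_i\mu_i\tr\Phi_i^2$. The masses of the two-index fields can be absorbed into $m$ and the traces $T_i=\tr\Phi_i$ of the $\nu-1$ unitary intervals. These traces are imposed by Lagrange multipliers $\zeta_i$. Let $m_f$ be the fundamental masses. In this section, generic means that $\mu_i$, $T_i$, $m$ and $m_f$ are algebraically independent over $\mathbb{Q}$.

\subsection{The classical solutions}

We work on the universal cover of the $x_6$ circle. The two orientifold reflections generate a group $\Gamma$, and act on $v$ by $v\to-v$ and $v\to2m-v$. The images of the NS5 branes cut the line into cells.

A cell $c$ that is an image of the interval $i$ carries a vector space $V_c$ of dimension $N_i$. Reflections replace $V_c$ by its dual, and $\Gamma$ acts on the eigenvalues of $\Phi$ as it acts on $v$. Neighboring cells are joined by maps $B,\tilde B$. A cell centered on a plane carries a symplectic form, and the maps across a stuck brane are antisymmetric. With $C_f,\tilde C_f$ denoting the fundamentals and their images, the F-term equations are
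\begin{equation}\label{F}
\begin{gathered}
{}[\Phi,B]=[\Phi,\tilde B]=0,\qquad (\Phi-m_f)C_f=\tilde C_f(\Phi-m_f)=0,\\
[B,\tilde B]+\sum C_f\tilde C_f=\Lambda_c(\Phi)\quad\mbox{on }V_c .
\end{gathered}
\end{equation}
Here $\Lambda_c(v)=\mu_iv-\zeta_i$ on a unitary interval $i$. In general $\Lambda_{\gamma c}(\gamma v)=\pm\Lambda_c(v)$ for $\gamma\in\Gamma$, with the minus sign for reflections. On a symplectic cell, $\Lambda_c$ has slope $\mu_i$ and vanishes at the plane.

Classical vacua are closed orbits of solutions under the complexified gauge group. By the first line of (\ref{F}), a solution is fixed by the gauge transformation generated by $\Phi$, combined with the flavor transformation generated by the masses. So every gauge invariant with nonzero flavor charge vanishes, including the baryons. We may therefore enlarge each ${\rm SL}(N_i)$ to ${\rm GL}(N_i)$ without changing the closed orbits. The vacua are then the isomorphism classes of semisimple solutions; this remains true with the orientifold projection \cite{Lu,DeW}.

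On a simple summand $\Phi$ is a scalar $v$, which we call its height. Each height occupies finitely many cells, because $m\ne0$. Call the part $\sigma$ of the line between two NS5 images a segment, and let $v_\sigma$ be the zero of $\sum_{c\subset\sigma}\Lambda_c$. We use two facts about the last equation of (\ref{F}) at a fixed height $v$. For their use in $\N=1$ quivers, see ref.~\cite{CKV}.
\begin{itemize}
\item[(i)] Without fundamentals, a simple solution is one-dimensional in each cell of a segment with $v_\sigma=v$. If no two such segments have a common endpoint, each of them supports exactly one simple solution, and there are no extensions between these solutions \cite{CBH,CB}.
\item[(ii)] Suppose that there is one fundamental and that no segment has $v_\sigma=v$. Then there is one rigid solution for each Young diagram, and no other. The dimensions of the cells are the lengths of the diagonals of the diagram, with the main diagonal in the cell of the fundamental \cite{Nak}.
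\end{itemize}

We first show that the genericity hypotheses in (i) and (ii) hold. In any vacuum, every height is either a $v_\sigma$ or an image of an $m_f$. So the $T_i$ are rational functions of $\zeta,\mu,m,m_f$. There are as many $\zeta_i$ as $T_i$, and therefore $\zeta,\mu,m,m_f$ are algebraically independent too. In particular, no $v_\sigma$ is an image of an $m_f$.

To see that two segments with a common endpoint have different heights, it is now enough to check this for one choice of parameters. Take $m$ and the $\mu_i$ positive. Choose $\zeta$ so that $\Lambda_c$ vanishes at $v=mx_6/\pi L$, where $x_6$ is the midpoint of $c$. These zeros increase along the line, and $v_\sigma$ is their weighted mean over $\sigma$. Two different segments with a common endpoint are nested or adjacent, and in both cases the means differ.

A vacuum therefore consists of four Young diagrams and a $\Gamma$-invariant collection of segments with multiplicities. There are two kinds of segment.

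A segment that is symmetric about a plane lies at the height of that plane. Its multiplicity space inherits a nondegenerate antisymmetric form, either from the central cell or from the map $B$ across the stuck brane. Its multiplicity is thus an even number $2n_\sigma$, and it leaves $\sp{2n_\sigma}$ unbroken. Every even multiplicity occurs, since we can take $B$ and $\tilde B$ to be scalars away from a central stuck brane, and multiples of the form and its inverse across one.

Any other segment has trivial stabilizer in $\Gamma$. It has an arbitrary multiplicity $n_\sigma$, and leaves ${\rm GL}(n_\sigma)$ unbroken in the enlarged group. If it joins images of the NS5 branes $a$ and $b$, we draw an edge from $a$ to $b$, one for each $\Gamma$-orbit that occurs. This defines a graph on the $\nu$ NS5 branes.

It remains to impose the traces. Let $\iota_i(\sigma)$ count the images of the unitary interval $i$ in $\sigma$, with a minus sign for mirror images. Up to an overall sign, $\iota_i(\sigma)$ is 1 if $i$ lies between $a$ and $b$, and 0 otherwise. Put $\mu_\sigma=\sum_{c\subset\sigma}\mu_c$. Up to terms independent of $\zeta$, we have $v_\sigma=\iota(\sigma)\cdot\zeta/\mu_\sigma$ and $T=\sum n_\sigma\iota(\sigma)v_\sigma$. Thus
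\begin{equation}\label{laplace}
T=\mathcal{L}\zeta+\mbox{const},\qquad \mathcal{L}=\sum_{\rm edges}\frac{n_\sigma}{\mu_\sigma}\,\iota(\sigma)\,\iota(\sigma)^{T}.
\end{equation}
The matrix $\mathcal{L}$ is a reduced Laplacian of the graph, and is invertible for generic $\mu$ exactly when the graph is connected. A disconnected graph would impose a relation on the masses. A connected graph determines $\zeta$, which is again generic, and so gives exactly one classical vacuum.

None of these vacua has massless chiral fields. To see this, linearize (\ref{F}). Variations that mix different heights are pure gauge. At a fixed height, $\delta\Phi$ commutes with the solution. It therefore vanishes on the Young diagrams, and acts as a matrix on the multiplicity space of each segment. Tracing the last equation over the segment gives $\mu_\sigma\delta\Phi_\sigma=\iota(\sigma)\cdot\delta\zeta$. The trace conditions become $\mathcal{L}\,\delta\zeta=0$, so $\delta\zeta$ and $\delta\Phi$ vanish. What remains is pure gauge, by (i) and (ii).

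Finally, we return from ${\rm GL}(N_i)$ to ${\rm SL}(N_i)$. This imposes $\prod_\sigma(\det g_\sigma)^{\iota_i(\sigma)}=1$ on the elements $g_\sigma\in{\rm GL}(n_\sigma)$, and removes $\nu-1$ abelian factors. The number of photons is thus the number of independent loops in the graph. The massive vacua are those whose graph is a tree.

\subsection{The generating function}

For a tree, the low-energy theory is pure Yang-Mills theory with group $\prod\su{n_\sigma}\times\prod\sp{2n_\sigma}$. Each factor $\su{n_\sigma}$ has $n_\sigma$ vacua, and each factor $\sp{2n_\sigma}$ has $n_\sigma+1$.

Let $z_i$ count D4 branes in the interval $i$, and set
$$t_a=z_0z_1\cdots z_{a-1},\qquad t_0=1,\qquad h=t_{r+1},\qquad p=h^2 .$$
We write $(t;p)=\prod_{k\ge0}(1-tp^k)$, and
$$\theta(t)=(t;p)(p/t;p),\qquad \vartheta(t)=\theta(-t).$$
Give the NS5 images the positions $t_a^{\pm1}p^k$, with $k\in\Z$. The weight $\ell$ of a segment is the ratio of the positions of its ends, a monomial in the $z_i$. A segment of either kind uses up D4 branes according to $\ell^{n_\sigma}$.

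A symmetric segment contributes $\sum(n_\sigma+1)\ell^{n_\sigma}=(1-\ell)^{-2}$. For a brane $1\le a\le r$, the weights of these segments are $t_a^2p^k$ and $p^{k+1}/t_a^2$, with $k\ge0$. For a stuck brane they are $p^{k+1}$. Their total contribution is
\begin{equation}\label{S}
\mathcal{S}=(p;p)^{-2(s+s')}\prod_{a=1}^r\theta(t_a^2)^{-2}.
\end{equation}

An edge contributes $\sum n_\sigma\ell^{n_\sigma}=\ell/(1-\ell)^2$. For $a<b$, the orbits of segments from $a$ to $b$ have weights $\ell p^k$, with $k\ge0$ and $\ell$ in the set
\begin{equation}\label{Lab}
L_{ab}=\begin{cases}
\{t_b/t_a,\ t_at_b,\ p/(t_at_b),\ pt_a/t_b\}& 1\le a<b\le r,\\
\{t_b,\ p/t_b\}& a=0,\ b\le r,\\
\{h/t_a,\ ht_a\}& a\ge1,\ b=r+1,\\
\{h\}& a=0,\ b=r+1.
\end{cases}
\end{equation}
Summing over trees on the $\nu$ NS5 branes gives
\begin{equation}\label{T}
\mathcal{T}=\sum_{\rm trees}\ \prod_{{\rm edges}\ ab}W_{ab},\qquad
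W_{ab}=\sum_{\ell\in L_{ab}}\sum_{k\ge0}\frac{\ell p^k}{(1-\ell p^k)^2}.
\end{equation}
For $\nu=1$ we have $\mathcal{T}=1$. In general $\mathcal{T}$ is a determinant, by Kirchhoff's theorem.

In Frobenius coordinates, a Young diagram is a choice of equally many NS5 images on the two sides of its D6 brane. So the sum over diagrams is the $\xi^0$ term of $\prod(1+\xi t)\prod(1+1/\xi t)$. The first product runs over the positions $t$ of the images at larger $x_6$, and the second over the rest. For a D6 brane in the interval $i$, this gives
\begin{equation}\label{Z}
Z_i=\frac{[\xi^i]\,\Theta(\xi)}{t_1\cdots t_i},\qquad
\Theta(\xi)=\vartheta(1/\xi)^{s}\,\vartheta(h\xi)^{s'}\prod_{a=1}^r\vartheta(\xi t_a)\,\vartheta(t_a/\xi),
\end{equation}
where square brackets extract a coefficient. The number of massive vacua is therefore
\begin{equation}\label{main}
\boxed{\ \mathcal{V}=\big[z_0^{N_0}\cdots z_r^{N_r}\big]\ Z_{i_1}Z_{i_2}Z_{i_3}Z_{i_4}\,\mathcal{S}\,\mathcal{T}.\ }
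\end{equation}

For later use, note that $\prod z_i^{N_i}=h^{N_r}\prod_{a=1}^rt_a^{N_{a-1}-N_a}$. By (\ref{balance}), we can then rewrite (\ref{main}) as
\begin{equation}\label{main2}
\mathcal{V}=\Big[h^{N_r}\,t_1^2\cdots t_r^2\prod_f\xi_f^{i_f}\Big]\ \mathcal{S}\,\mathcal{T}\prod_{f=1}^4\Theta(\xi_f).
\end{equation}

\section{The rational curves}

Let $\mathcal{R}$ be the number of curves (\ref{curve}) whose normalization is $\PP^1$. We now compute $\mathcal{R}$ without reference to the gauge theory.

\subsection{Each rational curve counts once}

A family of rational curves can be normalized simultaneously over a dense open subset of its base. Consider a one-parameter family of such maps $\varphi:\PP^1\to S$, in which $S$ may also vary, and denote the derivative along the family by a dot. Define a meromorphic one-form on $\PP^1$ by
$$\psi=\dot y\,dx-\dot x\,dy .$$
The same expression $\psi'$ in a chart (\ref{chart}) is holomorphic, and vanishes wherever $d\varphi=0$. The two forms are related by
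\begin{equation}\label{psi}
\psi=\psi'+\dot\alpha\,\frac{dx}{x-x_*}-\dot x_*\,dy .
\end{equation}

If $S$ is fixed, then $\psi$ is holomorphic on $\PP^1$ and hence zero, so the curve does not move. The set of rational curves is constructible, and it follows that it is finite. For generic parameters, each rational curve therefore extends to a holomorphic family over a neighborhood in parameter space.

We claim that $\varphi$ is then an immersion. This is clear at the NS5 points, where $\Sigma$ meets a line $E_\alpha$ with intersection number 1. For the other points we distinguish three cases.

If $r\ge1$, we move $x_1$. Then $\psi$ has a double pole at the corresponding NS5 point. On the other line over $x_1$ we have $\alpha=0$, so $y$ is a regular function there.

If $r=0$ and $s=s'=1$, we vary the two NS5 residues in opposite directions. Then $\psi$ has simple poles at the two NS5 points.

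If $r=0$ and $s+s'=1$, let $e_j$ carry the NS5 brane, with residue $\alpha$. We move a different point $e_l$ with unit speed, and replace $\psi$ by $\psi+du/(M\Delta'(e_l))$. By (\ref{upole}) and (\ref{psi}), near the lines over $e_l$ the new form is $\psi'$ plus the differential of a regular function on $S$. At the NS5 point the numerator of (\ref{u}) is $(\alpha-\alpha_j^+)(\alpha-\alpha_j^-)\Delta'(e_j)^2\ne0$. So the new form has a double pole there.

In each case we have a one-form on $\PP^1$ whose polar divisor has degree exactly two, and which vanishes wherever $d\varphi=0$. Such a form has no zeros. This proves the claim.

Now let $\mathcal{M}$ be the moduli space of bundles $V$ on $\PP^1$, of rank $n$ and degree zero, with a logarithmic Higgs field. We require the residues to be semisimple, with eigenvalues $\alpha$ of multiplicities $n_\alpha$. A residue is semisimple with these eigenvalues only if it is annihilated by $\prod(Y-\alpha)$. This is exactly the condition for the function $Z$ of (\ref{local}) to act on $V$. So points of $\mathcal{M}$ are compactly supported sheaves on $S$, and the characteristic polynomial maps $\mathcal{M}$ to the family (\ref{curve}). Since the curves are reduced and irreducible, all these Higgs bundles are stable, and the fibers are the compactified Jacobians.

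The compactified Jacobian of such a curve has Euler characteristic 0 if the curve is not rational. It has Euler characteristic 1 if the curve is rational and all its branches are smooth \cite{B}. Hence
$$\mathcal{R}=\chi(\mathcal{M}).$$

The number $\mathcal{R}$ is constant on a Zariski open set of parameters, so we may take the residues to be generic and purely imaginary. The nonabelian Hodge correspondence \cite{Si1,BB} then involves no parabolic weights on either side. It makes $\mathcal{M}$ diffeomorphic to the character variety of the sphere with $r+4$ punctures. The local monodromies are semisimple, with generic eigenvalues $e^{4\pi\,{\rm Im}\,\alpha}$ of multiplicities $n_\alpha$.

\subsection{Three punctures}

We recall the result of ref.~\cite{HLR}. Put $\kappa_k=q^k-2+q^{-k}$ and $\kappa=\kappa_1$. Give the ring of symmetric functions the scalar product in which the adjoint of the power sum $P_k$ is $k\kappa_k\,\partial/\partial P_k$. The modified Macdonald polynomials $\tilde H_\pi$ with parameters $(q,q^{-1})$ form an orthogonal basis. For $K$ punctures, take sets of variables $X_1,\dots,X_K$ and define
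\begin{equation}\label{Omega}
\Omega=\sum_{\pi}\frac{h^{|\pi|}\prod_{j=1}^K\tilde H_\pi(X_j)}{\langle\tilde H_\pi,\tilde H_\pi\rangle}.
\end{equation}
A generic rank $n$ character variety of the sphere is either empty or smooth of dimension $2+(K-2)n^2-\sum n_\alpha^2$. Let $E(q)$ be its $E$-polynomial, so that $E(1)$ is its Euler characteristic. Then $q^{-\dim/2}E(q)$ is the coefficient of $h^n$ times the monomial with exponents $n_\alpha$ in $\kappa\,{\rm Log}\,\Omega$. Here Log is the plethystic logarithm.

In our case the variables are
$$X_{j}=(w_j,w_j^{-1},\epsilon_0)\ \ (j=1,2),\qquad X_{j}=(w_j,w_j^{-1},\epsilon_{r+1})\ \ (j=3,4),$$
together with $(1,\epsilon_a)$ at each point $x_a$. We set $\epsilon_a^2=0$, and omit $\epsilon_0$ or $\epsilon_{r+1}$ if the corresponding brane is absent. We need the coefficient of
\begin{equation}\label{monomial}
h^n\,w_1^{d_1}w_2^{d_2}w_3^{d_3}w_4^{d_4}\prod_a\epsilon_a .
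\end{equation}
The parities of $n-d_j$ determine which punctures supply $\epsilon_0$ and $\epsilon_{r+1}$, so this monomial picks out exactly the multiplicities of section 3. Since it is linear in the $\epsilon_a$, we may replace Log by the ordinary logarithm.

First consider three punctures, with variables $X_1$, $X_2$ and an arbitrary set $X$. Let $k_1,k_2,\dots$ be the multiplicities at the third puncture. The dimension is
$$2+(s_1+s_2)\left(n-\tfrac32\right)-\tfrac12(d_1^2+d_2^2)-\sum k_i^2,\qquad \sum k_i^2\ge n .$$
If $s_1+s_2=0$, this is nonnegative only for $n=1$, and for $n=2$ with $d_1=d_2=0$ and $k_1=k_2=1$. If $s_1+s_2=1$, then $d_1+d_2$ is odd. The dimension is then nonnegative only when $d_1^2+d_2^2=1$ and all $k_i=1$.

In all these cases the dimension is zero. They are the rank one local systems, the hypergeometric ones, and the even and odd rigid families of Simpson. Each exists and is unique for generic eigenvalues \cite{Si2}. Let $\mathsf{e}_k$ be the elementary symmetric functions of $X$, and put $c_{12}=w_1+w_1^{-1}+w_2+w_2^{-1}$. Writing $\Omega_{12}$ for the three-puncture series with $h$ omitted, we have shown that
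$$\kappa\,{\rm Log}\,\Omega_{12}=(w_1+w_1^{-1})(w_2+w_2^{-1})\,\mathsf{e}_1+\mathsf{e}_2+\epsilon_0\,c_{12}\sum_{k\ge1}\mathsf{e}_k .$$
Exponentiating gives
\begin{equation}\label{three}
\begin{gathered}
\Omega_{12}=\Big(1+\frac{\epsilon_0\,c_{12}}{\kappa}\sum_{k\ge1}\mathsf{e}_k\Big)\Psi_{12},\\
\Psi_{12}=\exp\sum_{k\ge1}\frac{(w_1^k+w_1^{-k})(w_2^k+w_2^{-k})P_k+\frac12(P_k^2-P_{2k})}{k\kappa_k}.
\end{gathered}
\end{equation}
We define $c_{34}$, $\Omega_{34}$ and $\Psi_{34}$ in the same way. Thus an orientifold plane with its two D6 branes is represented by a Gaussian state.

\subsection{Gluing the two planes}

Introduce oscillators
$$J_{-k}=(-1)^{k-1}P_k,\qquad J_k=(-1)^{k-1}k\kappa_k\frac{\partial}{\partial P_k},\qquad [J_k,J_{-k}]=k\kappa_k ,$$
and, for $1\le a\le r$, the operators
$$\OO_a=\exp\Big(\sum_{k\ge1}\frac{t_a^{-k}J_{-k}}{k}\Big)\exp\Big(\sum_{k\ge1}\frac{t_a^{k}J_{k}}{k}\Big).$$
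We use two standard properties of Macdonald polynomials \cite{GHT}. First, $\tilde H_\pi(1,\epsilon)=1+\epsilon b_\pi$ modulo $\epsilon^2$, where $b_\pi=\sum_{(i,j)\in\pi}q^{j-i}$. Second, the $t_a^0$ term $D$ of $\OO_a$ satisfies $D\tilde H_\pi=(1+\kappa b_\pi)\tilde H_\pi$. By orthogonality,
\begin{equation}\label{glue}
\Omega=\Big\langle\Omega_{34},\ h^{\deg}\prod_{a=1}^r\Big(1+\epsilon_a\frac{D-1}{\kappa}\Big)\,\Omega_{12}\Big\rangle .
\end{equation}

The stuck branes can be written in the same form. Since $\sum_{k\ge0}\mathsf{e}_k=\exp\sum J_{-k}/k$, their operators are
$$\OO_0=c_{12}\exp\sum_{k\ge1}\frac{J_{-k}}{k},\qquad \OO_{r+1}=c_{34}\exp\sum_{k\ge1}\frac{h^kJ_k}{k}.$$
For the second, we have taken the adjoint and moved it past $h^{\deg}$. The constants subtracted in (\ref{three}) and (\ref{glue}) multiply $\Omega$ by factors independent of $h$. They affect $\log\Omega$ only at order $h^0$, and we drop them. We thus insert $1+\epsilon_a\OO_a/\kappa$ for every NS5 brane, with $a$ increasing from right to left, in the expectation value
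$$\langle\OO\rangle=\frac{\langle\Psi_{34},\,h^{\deg}\,\OO\,\Psi_{12}\rangle}{\langle\Psi_{34},\,h^{\deg}\,\Psi_{12}\rangle}.$$
All the series that follow are formal power series in $z_0,\dots,z_r$.

Differentiating (\ref{three}) gives $J_k\Psi_{12}=(J_{-k}+\rho_k)\Psi_{12}$, where
$$\rho_k=(-1)^{k-1}(w_1^k+w_1^{-k})(w_2^k+w_2^{-k})+\begin{cases}\kappa_k/\kappa_{k/2}&k\mbox{ even},\\0&k\mbox{ odd}.\end{cases}$$
Let $\rho_k'$ be the same expression in $w_3,w_4$. Inside an expectation value, $J_k$ on the far right may be replaced by $J_{-k}+\rho_k$, and $J_{-k}$ on the far left by $p^kJ_k+h^k\rho_k'$. Solving these relations gives the means and the connected two-point functions:
\begin{equation}\label{wick}
\begin{aligned}
\langle J_k\rangle&=\frac{\rho_k+h^k\rho'_k}{1-p^k},&\qquad \langle J_kJ_{\pm k}\rangle_c&=\frac{k\kappa_k}{1-p^k},\\
\langle J_{-k}\rangle&=\frac{p^k\rho_k+h^k\rho'_k}{1-p^k},&\qquad \langle J_{-k}J_{\pm k}\rangle_c&=\frac{k\kappa_k\,p^k}{1-p^k}.
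\end{aligned}
\end{equation}
By Wick's theorem, any ordered product of distinct $\OO_a$ has expectation value $\prod\langle\OO_a\rangle\prod_{a<b}G_{ab}$, with
$$\log G_{ab}=\sum_{k\ge1}\frac{\kappa_k}{k}\sum_{\ell\in L_{ab}}\frac{\ell^k}{1-p^k}.$$
The sets $L_{ab}$ that appear here are exactly those of (\ref{Lab}).

Each $t_a$ occurs only together with $\epsilon_a$, so taking constant terms commutes with taking the logarithm. The logarithm keeps the connected graphs on the $\nu$ branes. Apart from the terms of order $h^0$,
\begin{equation}\label{exact}
\Big[\prod_a\epsilon_a\Big]\,\kappa\log\Omega=\kappa^{1-\nu}\,\big[t_1^0\cdots t_r^0\big]\prod_a\langle\OO_a\rangle\sum_{\rm connected}\ \prod_{{\rm edges}\ ab}(G_{ab}-1).
\end{equation}
This is exact in $q$, and so gives the whole $E$-polynomial.

Now let $q\to1$. Since $\kappa_k=k^2\kappa+O(\kappa^2)$, we have $G_{ab}=1+\kappa W_{ab}+O(\kappa^2)$. A connected graph has at least $\nu-1$ edges, so only trees survive, and they add up to $\mathcal{T}$.

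In $\langle\OO_a\rangle$, the self-contractions vanish in this limit, and $\kappa_k/\kappa_{k/2}\to4$. The first terms of $\rho_k$ and $\rho_k'$ exponentiate to factors $\vartheta$. The terms equal to 4 exponentiate to
$$\exp\sum_{k\ge1}\frac2k\,\frac{t_a^{2k}+p^kt_a^{-2k}}{1-p^k}=\theta(t_a^2)^{-2}$$
for $1\le a\le r$, and to $\exp\sum\frac2k\,p^k/(1-p^k)=(p;p)^{-2}$ for a stuck brane. Define
$$\xi_1=w_1w_2,\qquad \xi_2=\frac{w_2}{w_1},\qquad \xi_3=\frac{w_3w_4}{h},\qquad \xi_4=\frac{w_4}{hw_3}.$$
Then $c_{12}=w_2(1+\xi_1^{-1})(1+\xi_2^{-1})$ and $c_{34}=w_4^{-1}(1+h\xi_3)(1+h\xi_4)$. Using $\vartheta(pt)=\vartheta(1/t)=t^{-1}\vartheta(t)$, we find at $q=1$
\begin{align*}
\langle\OO_a\rangle&=\frac{\prod_{\pm,\pm}\vartheta(w_1^{\pm1}w_2^{\pm1}t_a)\,\vartheta(hw_3^{\pm1}w_4^{\pm1}t_a)}{\theta(t_a^2)^2}
=\frac{\prod_f\vartheta(\xi_ft_a)\,\vartheta(t_a/\xi_f)}{\xi_3\xi_4\,t_a^2\,\theta(t_a^2)^2},\\
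\langle\OO_0\rangle&=\frac{w_2\prod_f\vartheta(1/\xi_f)}{(p;p)^2},\qquad\qquad
\langle\OO_{r+1}\rangle=\frac{\prod_f\vartheta(h\xi_f)}{w_4\,(p;p)^2}.
\end{align*}
Their product is
$$\prod_a\langle\OO_a\rangle=\frac{w_2^{s}\,w_4^{-s'}}{(\xi_3\xi_4)^r\,t_1^2\cdots t_r^2}\ \mathcal{S}\prod_f\Theta(\xi_f).$$
On the other hand, (\ref{nd}) says precisely that
$$h^n\prod_jw_j^{d_j}=\frac{w_2^{s}\,w_4^{-s'}}{(\xi_3\xi_4)^r}\ h^{N_r}\prod_f\xi_f^{i_f}.$$
So at $q=1$, the coefficient of (\ref{monomial}) in $\kappa\log\Omega$ is the right hand side of (\ref{main2}). We conclude that
\begin{equation}
\mathcal{R}=\mathcal{V}
\end{equation}
for every model of section 3.

\section{The theories}

We evaluate (\ref{main}) for the three theories of ref.~\cite{KN}, now with generic masses, and for two longer quivers.

\subsection{$\sp{2k}$ + 1 antisymmetric + 4 fundamental hypermultiplets}

Here $r=0$, $s=1$ and $s'=0$. We have $Z_0=(p;p)^{-1}$, $\mathcal{S}=(p;p)^{-2}$ and $\mathcal{T}=1$, so
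\begin{equation}
\sum_{k\ge0}\mathcal{R}_k\,p^k=\frac1{(p;p)^6}=1+6p+27p^2+98p^3+315p^4+\cdots .
\end{equation}
For $k=1$, these are the six singular fibers of the $\su2$ theory with four flavors \cite{SW}. The series also agrees with the description of the massless Hitchin system as a Hilbert scheme of points \cite{Gr}, by G\"ottsche's formula \cite{Go} for a surface of Euler characteristic 6.

\subsection{$\sp{2k}\times\sp{2k}$ + 1 bifundamental + 4 fundamental hypermultiplets}

Here $r=1$ and $s=s'=0$, with two D6 branes in each interval. Put $A=z_0^2$. The triple product identity gives $Z_0Z_1=(-p;p)^2\,\vartheta(A)/(p;p)^2$, and we have $\mathcal{S}=\theta(A)^{-2}$. Kronecker's expansion
$$\frac{(p;p)^2}{(-p;p)^2}\,\frac{\vartheta(A)}{\theta(A)}=\sum_{j\in\Z}\frac{2A^j}{1+p^j}$$
lets us take the $A^0$ term of $Z_0^2Z_1^2\mathcal{S}$, with the result
\begin{equation}
\begin{aligned}
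\sum_{k\ge0}\mathcal{R}_k\,p^k&=\frac{(-p;p)^8}{(p;p)^8}\Big(1+8\sum_{j\ge1}\frac{p^j}{(1+p^j)^2}\Big)\\
&=1+24p+264p^2+2016p^3+\cdots .
\end{aligned}
\end{equation}
The value 24 is the sum of the coefficients of the polynomial $\mathbb{H}_{2,5}$ tabulated in ref.~\cite{HLR}.

\subsection{$\su{N}$ + 2 antisymmetric + 4 fundamental hypermultiplets}

Here $r=0$ and $s=s'=1$. There is one tree, $Z_0=(h;h)^{-1}$, and $\mathcal{S}=(h^2;h^2)^{-4}$. Therefore
\begin{equation}
\begin{aligned}
\sum_{N\ge1}\mathcal{R}_N\,h^N&=\frac{1}{(h;h)^4\,(h^2;h^2)^4}\sum_{j\ {\rm odd}}\frac{h^j}{(1-h^j)^2}\\
&=h+6h^2+30h^3+112h^4+381h^5+1146h^6+\cdots .
\end{aligned}
\end{equation}
For $N=2$ the antisymmetrics decouple, and we again find six curves. For $N=3$ the theory is $\su3$ with six flavors. Its number of vacua is $\sum_{j=0}^2(3-j)\binom6j=30$ \cite{CKM}, in agreement with the series.

\subsection{Longer quivers}

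Finally, take $r=2$ and $s=s'=0$. Put $A=z_0^2$ and $A'=z_2^2$, and work modulo $A^2$ and $A'^2$. Then
$$\mathcal{T}=(1+A)(1+A')\,z_1+2z_1^2+(3+AA')\,z_1^3+\cdots .$$
For $\sp2\times\su3\times\sp2$, the D6 branes lie in the intervals $0,1,1,2$, and
\begin{align*}
Z_0Z_1^2Z_2\,\mathcal{S}={}&\big[1+3(A+A')+9AA'\big]+\big[2+10(A+A')+48AA'\big]z_1\\
&+\big[1+14(A+A')+117AA'\big]z_1^2+\cdots .
\end{align*}
The coefficient of $AA'z_1^3$ in the product is $146+96+28=270$. The same calculation for $\sp2\times\su2\times\sp2$, with D6 branes in the intervals $0,0,2,2$, gives 80. These are the sums of the coefficients of the polynomials $\mathbb{H}_{3,6}$ and $\mathbb{H}_{2,6}$ of ref.~\cite{HLR}, which were computed there directly from the sum over partitions.

\end{document}
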